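\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,url,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[Lowest weights and the Dirac class]{Lowest weights and the Dirac class for the universal cover of $\SL_2(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brodzki, Niblo, Plymen and Wright that the reduced $C^*$-algebra $\fA$ of the universal cover of $\SL_2(\R)$ has $K_0(\fA)=0$ and $K_1(\fA)=\Z$, with the Dirac operator as generator. The lowest weights of the holomorphic discrete series give a copy of $C_0(\R)$ inside $\fA$ which carries all of the $K$-theory, and adding a constant matrix to the Dirac operator moves its class into this subalgebra. The proof uses neither the Plancherel formula nor a structure theorem for $\fA$.
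\end{abstract}

\maketitle

\section{Introduction}

Write $G$ for the simply connected Lie group with Lie algebra $\fg=\mathfrak{sl}_2(\R)$, and $\fA$ for $C^*_r(G)$. Brodzki, Niblo, Plymen and Wright \cite{BNPW} showed that $K_0(\fA)=0$, that $K_1(\fA)\cong\Z$, and that the Dirac operator $D$ on $G$ generates $KK^1(\C,\fA)=K_1(\fA)$. The $K$-groups can also be obtained from the Connes--Kasparov isomorphism \cite{CEN}. The direct proof in \cite{BNPW} rests on two substantial results: Puk\'anszky's Plancherel formula \cite{P}, and the determination of the full $C^*$-algebra of $G$ by Kraljevi\'c and Mili\v{c}i\'c \cite{KM}. These give a model of $\fA$ as an algebra of operator fields, and the class of $D$ is then found by gluing its eigenspaces into infinitely many line bundles. In this article we prove the theorem without those results, and without constructing a model of $\fA$.

We work with the commutative subalgebra of $\fA$ generated by the functions of the rotation generator and the Casimir operator. Its spectrum is a subset of the plane, in which each irreducible representation appears as a string of points at unit spacing. An open strip of width one meets each string at most once, so it gives an ideal Morita equivalent to a commutative algebra. Two strips suffice. Apart from one open ray, which consists of the lowest weights of the holomorphic discrete series, everything in them has contractible $C_0$-algebra. This computes the $K$-theory (Theorem \ref{K}).

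For the Dirac operator we add a constant diagonal matrix. This opens a spectral gap around zero which is crossed by just one eigenvalue, belonging to the lowest weight vector. Near zero, the functional calculus of the perturbed operator is therefore the inclusion of an interval in the ray, and so $D$ is a generator (Theorem \ref{generator}). The local spectra and the Dirac cohomology found in \cite{BNPW} come out of the same $2\times2$ matrix.

Several ideas are borrowed. Cutting a reduced group $C^*$-algebra into Morita commutative pieces by means of minimal $K$-types is due to Higson \cite{H}; see also \cite{A,GE}. That method uses projections coming from a compact subgroup. Our group has no nontrivial compact subgroup, and the strips take the place of the projections. The $2\times 2$ blocks of $D$ appear in \cite{BNPW}. Localising a Dirac operator by adding a Clifford multiplication is the idea behind the Dirac families of Freed, Hopkins and Teleman \cite{FHT}, which Luecke \cite{L} applied to discrete series. Finally, we identify the tempered representations by the familiar reduction of the Maass Laplacian to a Morse potential; see \cite{C} and \cite[\S2]{MT}.

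The results we quote are Bargmann's description of an irreducible representation by raising and lowering operators, finite propagation speed for wave equations, and basic properties of $K$-theory.

\section{Representation theory and the plane of weights}

Choose a basis of $\fg$ with $[X_0,X_1]=X_2$, $[X_2,X_0]=X_1$ and $[X_1,X_2]=-X_0$. In a unitary representation $\pi$ put $H_k=i\,d\pi(X_k)$ and
\[
H_\pm=H_1\pm iH_2,\qquad \Omega=H_1^2+H_2^2-H_0^2,\qquad \Delta=H_0^2+H_1^2+H_2^2 .
\]
Thus $\Omega$ is the Casimir operator. The relations $[H_0,H_\pm]=\pm H_\pm$ and $H_\mp H_\pm=\Omega+H_0(H_0\pm1)$ lead to the following classical statement, due to Bargmann \cite{B}; for the covering group see \cite{P}.

\begin{thm}\label{ladder}
In an irreducible unitary representation $(V,\pi)$ of $G$, the operator $\Omega$ is a real scalar $q$. There is an orthonormal basis of smooth vectors $e_m$, indexed by a set $M$ of consecutive points of a coset of $\Z$ in $\R$, such that
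\[
H_0e_m=me_m,\qquad H_\pm e_m=\sqrt{q-\tfrac14+(m\pm\tfrac12)^2}\;e_{m\pm1}.
\]
For $m\in M$ both radicands are non-negative, and $m\pm1\in M$ exactly when the corresponding radicand is non-zero. The pair $(q,M)$ determines $\pi$ up to equivalence.
\end{thm}

We call the points $(m,q)\in\R^2$, $m\in M$, the \emph{weights} of $\pi$. Any one weight determines $M$, and hence $\pi$. We say that $\pi$ is \emph{tempered} if it factors through $\fA$.

When no representation is named, operators act in the left regular representation. The next lemma is standard.

\begin{lem}\label{calculus}
Let $P$ be either $\Delta$ (with $n=1$), or a symmetric elliptic first order $n\times n$ matrix over the complex enveloping algebra of $\fg$. Then $P$ is essentially self-adjoint on $C_c^\infty(G)^n$, and $\varphi(P)\in M_n(\fA)$ for all $\varphi\in C_0(\R)$. If $\pi$ is tempered and $v$ is a smooth vector with $d\pi(P)v=\mu v$, then $\pi(\varphi(P))v=\varphi(\mu)v$.
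\end{lem}

\begin{proof}
The operator $P$ commutes with right translations, and a right-invariant metric on $G$ is complete. Hence $P$ is essentially self-adjoint and its wave equation has finite propagation speed \cite{Ch}. If $\widehat\varphi\in C_c^\infty(\R)$, then $\varphi(P)$ has finite propagation and, by ellipticity, a smooth kernel. By invariance it is convolution by an element of $M_n(C_c^\infty(G))$. For $P=\Delta$ the same applies to $\varphi(\sqrt\Delta)$ with $\varphi$ even. The second assertion follows by density.

The resolvents $r_\pm=(P\pm i)^{-1}$ satisfy $r_\pm(P\pm i)u=u$ for $u\in M_n(C_c^\infty(G))$. Apply both sides to $v$ and let $u$ run through an approximate identity. This gives $(\mu\pm i)\pi(r_\pm)v=v$, and the functions $(x\pm i)^{-1}$ generate $C_0(\R)$.
\end{proof}

The Laplacian $\Delta$ commutes with the group $\exp(\R X_0)$. So $H_0$, $\Delta$ and $\Omega=\Delta-2H_0^2$ have a joint functional calculus. Let $\cW\subset\R^2$ be the joint spectrum of $(H_0,\Omega)$. For $\varphi,\psi\in C_0(\R)$ the operator $\varphi(H_0)$ is a multiplier of $\fA$, so $\varphi(H_0)\psi(\Delta)\in\fA$. These products span a dense subspace of the $C_0$-functions of $(H_0,\Omega)$. We obtain an inclusion
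\[
C_0(\cW)\subset\fA,\qquad\text{with}\quad \pi(F)e_m=F(m,q)e_m
\]
in every tempered irreducible representation.

The image of $C_0(\cW)$ in a quotient $\fB$ of $\fA$ is $C_0(\cW_\fB)$ for a closed subset $\cW_\fB$ of $\cW$. Since characters of a commutative subalgebra extend to pure states, $\cW_\fB$ is exactly the set of weights of the irreducible representations of $\fB$. In particular, $\cW$ is the set of tempered weights. This gives a quick way to recover the known list of tempered representations.

\begin{thm}\label{tempered}
The tempered irreducible representations of $G$ are
\[
\begin{array}{lll}
\pi_{q,\tau}: & M=\tau+\Z, & q\geq\frac14,\quad 0\leq\tau<1,\quad (q,\tau)\neq(\frac14,\frac12);\\[3pt]
\omega_{\ell,\pm}: & M=\pm\{\ell,\ell+1,\dots\},\quad & q=\ell(1-\ell),\quad \ell\geq\frac12 .
\end{array}
\]
\end{thm}

\begin{proof}
With $E=X_0+X_1$ we have $[X_2,E]=E$ and $\Omega=-X_2^2+X_2-E^2+2EX_0$. In the Iwasawa coordinates $g^{-1}=\exp(xE)\exp(tX_2)\exp(\theta X_0)$, Haar measure is $e^{-t}dx\,dt\,d\theta$ and
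\[
H_0=i\partial_\theta,\qquad \Omega=-\partial_t^2+\partial_t-e^{2t}\partial_x^2+2e^t\partial_x\partial_\theta .
\]
Multiply functions by $e^{-t/2}$ and take the Fourier transform in $\theta$ and $x$, so that $i\partial_\theta$ and $i\partial_x$ become real variables $m$ and $\xi$. Then $\Omega-\frac14$ becomes the family of operators
\[
L_{m,\xi}=-\partial_t^2+\xi^2e^{2t}-2m\xi e^t\qquad\text{on } L^2(\R,dt).
\]

We first show that the listed representations exist and are tempered. Suppose that $v$ is a smooth unit vector with $e^{2t}v\in L^2$ and $\|(L_{m,\xi}-\mu)v\|<\varepsilon$. This inequality persists for nearby $(m,\xi)$. Multiplying $v$ by a narrow bump function of $(m,\xi)$ therefore gives an approximate joint eigenvector of $(H_0,\Omega)$. So if such a $v$ exists for every $\varepsilon>0$, then $(m,\frac14+\mu)\in\cW$. Taking $\xi=0$ shows that $\cW$ contains the half-plane $q\geq\frac14$. For $\ell>\frac12$ the function $v=\exp((\ell-\frac12)t-e^t)$ is square-integrable and satisfies
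\[
L_{\ell,1}v=L_{-\ell,-1}v=-(\ell-\tfrac12)^2v,
\]
so $\cW$ contains $(\pm\ell,\ell(1-\ell))$. By Theorem \ref{ladder}, the representations having these weights are precisely those listed.

It remains to show that there are no others with $q<\frac14$. With $A_\pm=\partial_t\pm\xi e^t$ we have
\[
L_{m,\xi}=(\tfrac12+m)A_+^*A_++(\tfrac12-m)A_-^*A_-,
\]
which is non-negative when $|m|\le\frac12$. Hence, if $p$ is the spectral projection of $H_0$ for $(-\frac12,\frac12)$, then $\langle(\Omega-\frac14)pu,u\rangle\geq0$ for $u\in C_c^\infty(G)$. The inequality extends by continuity to the domain of $\Delta$. Thus a tempered representation with $q<\frac14$ has no weight with $|m|<\frac12$. It has none with $|m|=\frac12$ either, as a radicand would be negative. So $M$ lies on one side of $[-\frac12,\frac12]$. At its end point $\pm\ell$ a radicand vanishes, which gives $q=\ell(1-\ell)$.
\end{proof}

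Put $\ell_q=\frac12+\sqrt{\max(\frac14-q,0)}$. This is a continuous function of $q$ which equals $\ell$ on $\omega_{\ell,\pm}$. We shall use the following two open subsets of $\cW$:
\begin{align*}
\cU&=\{(m,q)\in\cW: |m-\ell_q|<\tfrac12\},\\
\cR&=\cU\cap\{q<\tfrac14\}=\{(\ell,\ell(1-\ell)):\ell>\tfrac12\}.
\end{align*}
The ray $\cR$ consists of the lowest weights of the holomorphic discrete series, and $\cU\setminus\cR=(0,1)\times[\frac14,\infty)$.

\section{The Dirac operator and its perturbation}

The Dirac operator of \cite{BNPW} is $D=-\HH$, where
\[
\HH=\begin{pmatrix}H_0&H_+\\H_-&-H_0\end{pmatrix}.
\]
(The sign appears because $\fg$ acts in the left regular representation by the negatives of the right-invariant vector fields.) By Lemma \ref{calculus}, $\varphi\mapsto\varphi(D)$ is a homomorphism $C_0(\R)\to M_2(\fA)$. It is nondegenerate, since the resolvent has all test functions in its range. So $D$ is a regular self-adjoint operator with compact resolvent on the Hilbert module $\fA\oplus\fA$. Its class $[\fA\oplus\fA,1,D]$ in $KK^1(\C,\fA)=K_1(\fA)$ is the class of its Cayley transform, that is, the image of a generator of $K_1(C_0(\R))$ under this homomorphism.

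Let $(V,\pi)$ be tempered and irreducible. Whenever $m$ and $m-1$ both lie in $M$, the vectors $(e_m,0)$ and $(0,e_{m-1})$ span an invariant plane in $V\oplus V$, on which
\begin{equation}\label{block}
\HH=\frac12+\begin{pmatrix}j&b\\b&-j\end{pmatrix},\qquad j=m-\tfrac12,\quad b=\sqrt{q-\tfrac14+j^2}.
\end{equation}
For $\pi_{q,\tau}$ these planes span $V\oplus V$. For $\omega_{\ell,+}$ they omit only the vector $(e_\ell,0)$, and for $\omega_{\ell,-}$ only $(0,e_{-\ell})$. On these two vectors $\HH$ acts by $\ell$. The planes of $\omega_{\ell,\pm}$ have $|j|=\ell+k-\frac12$ with $k=1,2,\dots$, so that
\begin{equation}\label{gap}
b^2=j^2-(\ell-\tfrac12)^2\geq2\ell\geq1\qquad\text{in }\omega_{\ell,\pm}.
\end{equation}
The eigenvalues of \eqref{block} are $\frac12\pm\sqrt{j^2+b^2}$, and we recover the local spectra.

\begin{thm}
In $\pi_{q,\tau}$ the operator $D$ has spectrum
\[
\Big\{-\tfrac12\pm\sqrt{q-\tfrac14+2(\tau+k-\tfrac12)^2}\;:\;k\in\Z\Big\}.
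\]
In each of $\omega_{\ell,+}$ and $\omega_{\ell,-}$ it has spectrum
\[
\{-\ell\}\cup\Big\{-\tfrac12\pm\sqrt{2(\ell+k-\tfrac12)^2-(\ell-\tfrac12)^2}\;:\;k=1,2,\dots\Big\}.
\]
\end{thm}

The first formula also holds for the reducible representation $\pi_{1/4,1/2}=\omega_{1/2,+}\oplus\omega_{1/2,-}$.

We now introduce the perturbation
\[
T=\HH-\diag(\tfrac32,-\tfrac12).
\]

\begin{lem}\label{perturb}
For $\varphi\in C_0((-\frac12,\frac12))$ we have $\varphi(T)=\diag(\widetilde\varphi,0)$, where $\widetilde\varphi\in C_0(\cR)\subset\fA$ is the function $(\ell,\ell(1-\ell))\mapsto\varphi(\ell-\frac32)$.
\end{lem}

\begin{proof}
Both sides lie in $M_2(\fA)$, so it is enough to compare them in each tempered irreducible representation. On the planes \eqref{block},
\[
T=\begin{pmatrix}j-1&b\\b&1-j\end{pmatrix},\qquad T^2=(j-1)^2+b^2\geq\tfrac12 .
\]
The inequality holds because $b^2\geq j^2$ when $q\geq\frac14$, and by \eqref{gap} otherwise. On the vector $(0,e_{-\ell})$ of $\omega_{\ell,-}$ the eigenvalue of $T$ is $\ell+\frac12\geq1$. So $\varphi(T)$ vanishes on all of these. There remains the vector $(e_\ell,0)$ of $\omega_{\ell,+}$, on which $T$ acts by $\ell-\frac32$. This is exactly how $\diag(\widetilde\varphi,0)$ acts.
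\end{proof}

\section{The $K$-theory and its generator}

We use the six-term exact sequence and Morita invariance. The latter is needed in this form: the inclusion of a full hereditary subalgebra in a separable $C^*$-algebra induces an isomorphism in $K$-theory \cite{Br,E}.

\begin{lem}\label{strip}
Let $\fB$ be a quotient of $\fA$, and let $\cO$ be an open subset of $\cW_\fB$ which contains at most one weight of each irreducible representation of $\fB$. Then the inclusion of $C_0(\cO)$ in the ideal of $\fB$ that it generates is an isomorphism in $K$-theory.
\end{lem}

\begin{proof}
Let $\fC$ be the hereditary subalgebra of $\fB$ generated by $C_0(\cO)$. In an irreducible representation of $\fB$, either $\fC$ acts by zero, or there is a weight $(m,q)\in\cO$ and $\fC$ acts by multiples of the projection onto $\C e_m$. Hence $\fC$ is commutative and, by extension of pure states, all its characters arise in this way. A weight determines its representation, so $C_0(\cO)$ separates these characters, and it vanishes at none of them. By the Stone--Weierstrass theorem $C_0(\cO)=\fC$. Thus $C_0(\cO)$ is hereditary, and it is full in the ideal that it generates.
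\end{proof}

\begin{thm}\label{K}
The inclusion $C_0(\cR)\subset\fA$ is an isomorphism in $K$-theory. In particular $K_0(\fA)=0$ and $K_1(\fA)\cong\Z$.
\end{thm}

\begin{proof}
Let $\fI$ be the ideal generated by $C_0(\cU)$. We show that each of the inclusions
\[
C_0(\cR)\subset C_0(\cU)\subset\fI\subset\fA
\]
is an isomorphism in $K$-theory. For the first, the quotient is the algebra $C_0((0,1)\times[\frac14,\infty))$, which is contractible. For the second, Lemma \ref{strip} applies, because $\cU$ is cut out by an open strip of width one.

For the third, the irreducible representations of $\fA/\fI$ are those with no weight in $\cU$. They are the $\pi_{q,0}$ with $q\geq\frac14$ and the $\omega_{\ell,-}$ with $\ell\geq\frac12$. Each has exactly one weight in the open subset
\begin{align*}
\cV&=\{(m,q)\in\cW_{\fA/\fI}:|m+\ell_q-\tfrac14|<\tfrac12\}\\
&=\{(0,q):q\geq\tfrac14\}\;\sqcup\;\{(-\ell,\ell(1-\ell)):\ell\geq\tfrac12\}
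\end{align*}
of $\cW_{\fA/\fI}$. So $C_0(\cV)$ generates $\fA/\fI$ as an ideal, and Lemma \ref{strip} gives $K_*(\fA/\fI)\cong K_*(C_0(\cV))$. This is zero, since $\cV$ is a disjoint union of two closed half-lines.

Finally, $\cR$ is homeomorphic to $\R$.
\end{proof}

\begin{thm}\label{generator}
The class $[\fA\oplus\fA,1,D]$ generates $KK^1(\C,\fA)$.
\end{thm}

\begin{proof}
Since $D=-\HH$, it suffices to show that $\varphi\mapsto\varphi(\HH)$ is an isomorphism in $K$-theory. The operators $\HH-s\diag(\frac32,-\frac12)$, $0\leq s\leq1$, satisfy Lemma \ref{calculus}, and their resolvents are norm continuous in $s$. So this homomorphism is homotopic to $\varphi\mapsto\varphi(T)$.

The inclusion of an open interval in a larger one is an isomorphism in $K$-theory, so we may restrict to $C_0((-\frac12,\frac12))$. By Lemma \ref{perturb} the restriction is the composite
\[
C_0((-\tfrac12,\tfrac12))\longrightarrow C_0(\cR)\longrightarrow\fA\longrightarrow M_2(\fA).
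\]
The first map is the inclusion of the interval $1<\ell<2$ in $\cR$, the second is that of Theorem \ref{K}, and the third is a corner embedding. All three are isomorphisms in $K$-theory.
\end{proof}

\section{The local kernels}

The Dirac cohomology of a tempered irreducible representation is defined in \cite{BNPW} as the kernel of $D$ on $V\oplus V$. The matrix \eqref{block} is singular exactly when $j^2+b^2=\frac14$. By \eqref{gap} this never happens in $\omega_{\ell,\pm}$, and the remaining eigenvalue $\ell$ is non-zero. In $\pi_{q,\tau}$ it forces $|j|<\frac12$, so $m=\tau$ and $q=2\tau(1-\tau)$. Then $b=\sqrt{\tau(1-\tau)}$, and we recover the last result of \cite{BNPW}.

\begin{thm}
The kernel of $D$ is non-zero precisely in the representations $\pi_{q,\tau}$ with $q=2\tau(1-\tau)\geq\frac14$. There it is spanned by $(\sqrt{1-\tau}\,e_\tau,\,-\sqrt\tau\,e_{\tau-1})$.
\end{thm}

\end{document}
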